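\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\sect}[2]{\bigskip\bigskip\noindent{\bf \S #1. #2}\par\nobreak\bigskip}
\newcommand{\num}[2]{\bigskip\noindent(#1) {\bf #2}\quad}

\title{Convergence of logarithmic integrals on semi-algebraic sets:\\
a proof without blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanamura, Kimura and Terasoma proved that a logarithmic form is absolutely integrable on a compact semi-algebraic set that is {\it allowable} in $\RR^n$ or {\it admissible} in $\CC^n$. We give a short proof. Once the coordinates are ordered by size, \L{}ojasiewicz's inequality bounds each of them from below by a polynomial in the later ones, and the variables can be integrated out one at a time. The same argument gives their estimates for slices near the poles.
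\end{abstract}

{\bf Contents}\smallskip

1. Semi-algebraic sets and their integrals

2. Negative powers of polynomials

3. Convergence on allowable sets

4. Convergence on admissible sets
\bigskip

This note concerns integrals such as
$$\int_A \frac{dr_1}{r_1}\wedge\cdots\wedge\frac{dr_p}{r_p}\wedge dr_{p+1}\wedge\cdots\wedge dr_n\,,$$
with $A\subset\RR^n$ compact and semi-algebraic. The integral can be finite even though $A$ touches the poles. For example, if $p=n=2$ and $A$ is the triangle $\{r_1\le 1,\ r_2\le 1,\ r_1+r_2\ge 1\}$, its value is $\zeta(2)$.

The main theorem of Hanamura, Kimura and Terasoma [HKT1, Theorem 3.12] says that the integral converges absolutely whenever $A$ is allowable, that is, whenever $A$ meets each intersection of polar hyperplanes in a subset of positive codimension in that intersection. From it they deduce a theorem for admissible sets in $\CC^n$ [HKT1, Theorem 4.4]. These results underlie their generalized Cauchy formula [HKT2], and have been applied to Abel--Jacobi maps [Ki] and to tropical geometry [Mi].

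The proof in [HKT1] first improves the position of $A$ by repeated blow-ups, using an extension of a theorem of Bloch [Bl] and an induction on the dimension of the faces. It then makes a generic linear projection and controls the lengths of its fibers by cylindrical decomposition, curve selection and \L{}ojasiewicz's inequality. The later papers just mentioned rely on this result, and we know of no other proof.

We show that \L{}ojasiewicz's inequality can be applied to $A$ directly. On the part of $A$ where $0\le r_1\le\cdots\le r_p$, the vanishing of $r_k$ forces that of $r_1,\dots,r_k$. Allowability then gives a {\it triangular} system of inequalities
$$r_k\ge |f_k(r_{k+1},\dots,r_n)|\,,\qquad f_k \text{ a non-zero polynomial.}$$
For the triangle above these are $r_1\ge 1-r_2$ and $r_2\ge 1/2$. It remains to see that a bounded region of this shape has finite logarithmic volume, and this is one-variable calculus.
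\bigskip

In \S 1 we fix conventions and state the facts that we quote. In \S 2 we integrate over triangular regions. In \S 3 we prove the main theorem, Theorem (3.4). Its whole proof consists of (2.1), (2.2) and (3.2)--(3.4). We also obtain the estimate for slices of [HKT1, Theorem 3.14]. In \S 4 we deduce the complex statements [HKT1, Theorems 4.4, 4.7 and 4.8]. No result of [HKT1] is assumed.

The idea of combining \L{}ojasiewicz's inequality with Fubini's theorem comes from [HKT1]. So do the reduction and the dimension count in \S 4, which we have only shortened. Ordering the variables by size is Hepp's device for Feynman integrals [Hep]. Estimating negative powers of a polynomial through its roots is classical; see [PS] for much finer results. What we add is the triangular system (3.3) and the induction (2.2), which together replace the blow-ups and the study of projections.

\sect{1}{Semi-algebraic sets and their integrals}

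\noindent(1.1) {\bf Quoted facts.}\quad
We use the elementary properties of semi-algebraic sets and their dimension [BCR, \S\S 2.2, 2.8], with $\dim\emptyset=-\infty$. In particular, a semi-algebraic map does not raise dimension, and a semi-algebraic subset of $\RR^k$ has dimension $<k$ if and only if some non-zero polynomial vanishes on it. The only further fact needed for the main theorem is the following.
\smallskip

{\bf \L{}ojasiewicz's inequality} [BCR, Corollary 2.6.7].\quad{\it Let $f$ and $g$ be continuous semi-algebraic functions on a compact semi-algebraic set $A$, with $f^{-1}(0)\subset g^{-1}(0)$. Then $|g|^N\le c\,|f|$ on $A$ for some integer $N>0$ and some constant $c>0$.}
\smallskip

\noindent Two more standard results are used in \S 4 only, and are stated there.

\num{1.2}{Integrals.}
Let $S$ be a semi-algebraic set of dimension $\le k$, and let $\omega$ be a $k$-form on the ambient space, smooth outside its polar hyperplanes. Let $S^\circ$ be the part of $S$ outside these hyperplanes. It is a finite disjoint union of Nash submanifolds [BCR, Proposition 2.9.10], and $\int_S|\omega|\in[0,+\infty]$ denotes the sum of the integrals of the density $|\omega|$ over those of dimension $k$. This agrees with the definition in [HKT1]. For $S\subset\RR^k$ it is an ordinary Lebesgue integral. Absolute convergence of $\int_S\omega$ means that $\int_S|\omega|<+\infty$, so orientations play no role.

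We write $d\mu$ for the product of the measures $dr_i/r_i$ over the variables being integrated. We set $0^{-\theta}=+\infty$ for $\theta>0$. The constants $C$ and $C_\theta$ may change from line to line.

\sect{2}{Negative powers of polynomials}

We begin with one variable. The point of the estimate is that its right side is again a power with exponent $-\theta$, so that it can be iterated.

\num{2.1}{Lemma.}{\it Let $g(r)=c\,r^d+(\text{lower terms})$ be a real polynomial, let $\delta\ge 0$, and let $0<\theta\le 1/(d+1)$. Then
$$\int_{\{\delta\le r\le 1\}}|g(r)|^{-\theta}\,\frac{dr}{r}\ \le\ \frac{2(d+1)}{\theta}\,\bigl|c\,\delta^{d+1}\bigr|^{-\theta}\,.$$}

\begin{proof}
We may assume $c\,\delta\ne 0$. Let $a_1,\dots,a_d$ be the real parts of the complex roots of $g$, put $a_0=0$, and let $\rho(r)=\min_{0\le i\le d}|r-a_i|$. Then $|g(r)|\ge|c|\,\rho^d$. For $r\ge\delta$ we also have
$$r\ge\max(\delta,\rho)\ge\delta^{(d+1)\theta}\rho^{1-(d+1)\theta}\,.$$
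Hence
$$\frac{|g(r)|^{-\theta}}{r}\le\bigl|c\,\delta^{d+1}\bigr|^{-\theta}\rho^{\theta-1}
\le\bigl|c\,\delta^{d+1}\bigr|^{-\theta}\sum_{i=0}^d|r-a_i|^{\theta-1}\,.$$
Finally, $\int_0^1|r-a|^{\theta-1}dr\le\int_{-1}^1|s|^{\theta-1}ds=2/\theta$ for every real $a$.
\end{proof}

In the next statement $y$ is a list of real parameters, possibly empty. Parameters are needed only for the slices.

\num{2.2}{Proposition.}{\it Let $f_1,\dots,f_k$ and $g$ be non-zero real polynomials in $(r_1,\dots,r_k,y)$, where $f_i$ does not involve $r_1,\dots,r_i$. Put
$$T_y=\{\,r\in(0,1]^k \mid |f_i(r,y)|\le r_i\ \text{ for } i=1,\dots,k\,\}\,.$$
There is a non-zero polynomial $h(y)$ such that, for every sufficiently small $\theta>0$,
$$\int_{T_y}|g(r,y)|^{-\theta}\,d\mu\le C_\theta\,|h(y)|^{-\theta}\qquad\text{for all } y\,.$$
In particular, if there are no parameters, the integral is finite for small $\theta>0$.}

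\begin{proof}
We use induction on $k$. For $k=0$ take $h=g$. Let $k\ge1$, let $d$ be the degree of $g$ in $r_1$, and let $c(r_2,\dots,r_k,y)$ be the coefficient of $r_1^d$. The inequalities with $i\ge2$ do not involve $r_1$, and they define a region $T'_y\subset(0,1]^{k-1}$. Integrating first in $r_1$, by (2.1) with $\delta=|f_1|$, we get
$$\int_{T_y}|g|^{-\theta}\,d\mu\le\frac{2(d+1)}{\theta}\int_{T'_y}\bigl|c\,f_1^{d+1}\bigr|^{-\theta}\,d\mu$$
for $\theta\le 1/(d+1)$. Now apply the induction hypothesis to $f_2,\dots,f_k$ and the non-zero polynomial $c\,f_1^{d+1}$.
\end{proof}

\sect{3}{Convergence on allowable sets}

The argument has three steps. We order the coordinates in (3.2), place $A$ inside a triangular region in (3.3), and apply (2.2) in (3.4).

\num{3.1}{Definition.}
Fix $0\le p\le n$, and let $r_1,\dots,r_n$ be the coordinates of $\RR^n$. A {\it logarithmic form} is a linear combination, with coefficients smooth on $\RR^n$, of wedge products of the forms $dr_i/r_i$ ($i\le p$) and $dr_i$ ($i>p$). For $I\subset\{1,\dots,p\}$ put $H_I=\{r_i=0 \text{ for } i\in I\}$. Following [HKT1], we call a closed semi-algebraic set $A\subset\RR^n$ {\it allowable} (with respect to $r_1,\dots,r_p$) if
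$$\dim(A\cap H_I)<n-|I|\qquad\text{for every non-empty } I\subset\{1,\dots,p\}\,.$$
This property passes to closed semi-algebraic subsets.

\num{3.2}{Ordering the coordinates.}
Let $A$ be compact and allowable. Cover it by finitely many closed pieces according to the signs of $r_1,\dots,r_p$ and the order of $|r_1|,\dots,|r_p|$. On each piece, change signs, permute $r_1,\dots,r_p$, rescale all coordinates by a common factor, and translate $r_{p+1},\dots,r_n$, so that the piece lies in
$$\{\,0\le r_1\le\cdots\le r_p\le1\,\}\times[1/2,1]^{n-p}\,.$$
These operations preserve allowability and logarithmic forms. A compact allowable set contained in this region will be called {\it ordered}.

\num{3.3}{Lemma.}{\it If $A$ is ordered, there are non-zero polynomials $f_k\in\RR[r_{k+1},\dots,r_n]$, $k=1,\dots,n$, such that $|f_k|\le r_k$ on $A$.}

\begin{proof}
For $k>p$ take $f_k=1/2$. For $k\le p$ the ordering gives
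$$A\cap\{r_k=0\}=A\cap H_{\{1,\dots,k\}}\,.$$
By allowability this set has dimension $<n-k$, so a non-zero polynomial $g(r_{k+1},\dots,r_n)$ vanishes on it. \L{}ojasiewicz's inequality gives $|g|^N\le c\,r_k$ on $A$. Take $f_k=g^N/c$.
\end{proof}

\num{3.4}{Theorem.}{\it If $A\subset\RR^n$ is a compact allowable semi-algebraic set and $\omega$ is a logarithmic $n$-form, then $\int_A|\omega|<+\infty$.}

\begin{proof}
By (3.2) we may assume that $A$ is ordered. Then $|\omega|\le C\,d\mu$ on $A^\circ=A\cap(0,1]^n$. By (3.3), $A^\circ$ lies in a region $T$ as in (2.2), with $k=n$ and no parameters. Taking $g=1$ there gives $\mu(T)<+\infty$.
\end{proof}

\noindent{\bf Remark.}\quad Taking $g=r_1\cdots r_p$ instead shows that even $|r_1\cdots r_p|^{-\theta}\omega$ is absolutely integrable on $A$ for small $\theta>0$.
\bigskip

The same two ingredients control the slices of $A$ near the poles.

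\num{3.5}{Theorem.}{\it Let $A\subset\RR^n$ be a compact allowable semi-algebraic set, $u=r_1^{m_1}\cdots r_p^{m_p}$ a non-constant monomial, and $\omega$ a logarithmic $(n-1)$-form. There are $C,\alpha>0$ such that, for all sufficiently small $t\ne0$,
$$\int_{A\cap\{u=t\}}|\omega|\le C\,|t|^\alpha\,.$$}

\begin{proof}
The operations in (3.2) turn $u$ into a non-zero constant times a monomial. So we may assume that $A$ is ordered and $t>0$. Choose $f_1,\dots,f_n$ as in (3.3). Let $j$ be the least index with $m_j>0$, and put
$$M=m_j+\cdots+m_p\,,\qquad y=(r_{j+1},\dots,r_n)\,,\qquad A_t=A^\circ\cap\{u=t\}\,.$$
On $A_t$ the coordinate $r_j$ is a function of $y$ and $t$, and $\sum m_i\,dr_i/r_i=0$. Therefore $|\omega|\le C\prod_{i\ne j}dr_i/r_i$ on $A_t$. Here and below, constants are independent of $t$.
\smallskip

{\it Step 1.}\quad Let $S_t$ be the projection of $A_t$ to the $y$-space. It lies in the triangular region
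$$T=\{\,y\in(0,1]^{n-j}\mid |f_i|\le r_i\ \text{ for } i>j\,\}\,.$$
The ordering gives $r_j^M\le u$ on $A$, so $|f_j(y)|\le t^{1/M}$ on $S_t$. By (2.2) we can fix $\eta>0$ with $\int_T|f_j|^{-\eta}d\mu<+\infty$. Then
$$\mu(S_t)\le t^{\eta/M}\int_T|f_j|^{-\eta}\,d\mu\le C\,t^{\eta/M}\,.\eqno{(3.5.a)}$$

{\it Step 2.}\quad Apply (2.2) to $f_1,\dots,f_{j-1}$, with $g=1$ and parameters $(r_j,y)$. We obtain a non-zero polynomial $h(r_j,y)$ such that, for small $\theta>0$, the fiber of $A_t$ over $y\in S_t$ has measure at most $C_\theta|h(r_j,y)|^{-\theta}$.

Next we eliminate $r_j$. The $n-j+2$ polynomials $h,u,r_{j+1},\dots,r_n$ involve only $n-j+1$ variables, so they satisfy a non-trivial polynomial relation $\sum_\nu G_\nu(y,u)\,h^\nu=0$. After dividing by a power of $h$, we may assume that $G=G_0$ is a non-zero polynomial. The relation shows that $h$ divides $G(y,u)$ in $\RR[r_j,y]$, so $|G(y,u)|\le C|h|$ on the unit cube. Consequently
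$$\int_{A_t}|\omega|\le C_\theta\int_{S_t}|G(y,t)|^{-\theta}\,d\mu\,.\eqno{(3.5.b)}$$

{\it Step 3.}\quad Apply (2.2) to $T$ and $G$, with parameter $t$. We obtain a non-zero polynomial $b(t)$ such that $\int_T|G(y,t)|^{-2\theta}d\mu\le C_\theta|b(t)|^{-2\theta}$ for small $\theta>0$. Let $e$ be the order of $b$ at $0$. By (3.5.a), (3.5.b) and the Cauchy--Schwarz inequality,
$$\int_{A_t}|\omega|\le C_\theta\,\mu(S_t)^{1/2}\,|b(t)|^{-\theta}\le C_\theta\,t^{\eta/(2M)-e\theta}$$
for small $t>0$. Since $\eta$ and $e$ do not depend on $\theta$, the exponent is positive when $\theta$ is small enough.
\end{proof}

\sect{4}{Convergence on admissible sets}

As in [HKT1, \S 4], we pass to polar coordinates and project onto an allowable set.

\num{4.1}{Definition.}
In $\CC^n$ put $\BH_I=\{z_i=0\text{ for } i\in I\}$ and $D=\bigcup_i\{z_i=1\}$. Let $n\le m\le 2n$. A closed semi-algebraic set $A\subset\CC^n$ of dimension $\le m$ is {\it $m$-admissible} if
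$$\dim\bigl((A\cap\BH_I)\setminus D\bigr)\le m-2|I|\qquad\text{for every } I\subset\{1,\dots,n\}\,.$$
A {\it logarithmic $(n,k)$-form} is a linear combination, with smooth coefficients, of the forms
$$\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_n}{z_n}\wedge\bigwedge_{i\in R}d\bar z_i\,,\qquad |R|=k\,.$$
On $(\PP^1)^n$ these conditions are imposed in each of the $2^n$ charts with coordinates $(z_1^{\pm1},\dots,z_n^{\pm1})$.
\bigskip

We quote two standard results.
\smallskip

{\bf Semi-algebraic triviality} [BCR, Theorem 9.3.2].\quad{\it For a continuous semi-algebraic map $q:X\to Y$, there is a finite semi-algebraic partition $Y=\bigcup Y_i$ with semi-algebraic homeomorphisms $q^{-1}(Y_i)\cong Y_i\times F_i$ over $Y_i$.}
\smallskip

{\bf Area formula} [Fe, Theorem 3.2.5].\quad{\it For a smooth map $q:U\to L$ of $k$-manifolds and a measurable $k$-form $\varphi$ on $L$, one has $\int_U|q^*\varphi|=\int_L\sharp q^{-1}(x)\,|\varphi|$.}
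\smallskip

\noindent They give the following variant of [HKT1, Proposition 2.5].

\num{4.2}{Lemma.}{\it Let $q:X\to\RR^m$ be the restriction of a linear map to a semi-algebraic set. There is a constant $C$ such that
$$\int_{q^{-1}(L)}|q^*\varphi|\le C\int_{q(X)\cap L}|\varphi|$$
for every $k$-dimensional affine subspace $L\subset\RR^m$ with $\dim q^{-1}(L)\le k$, and every $k$-form $\varphi$ smooth near $q(X)$.}

\begin{proof}
Trivialize $q$, and let $C$ bound the cardinalities of those $F_i$ that are finite. If $F_i$ is infinite, then $\dim(Y_i\cap L)<k$, because $\dim q^{-1}(L)\le k$. So almost every point of $L$ has at most $C$ preimages, and the area formula gives the inequality.
\end{proof}

\num{4.3}{Polar coordinates.}
Define $\pi:[0,\infty)^n\times(S^1)^n\to\CC^n$ by $z_i=r_iw_i$, and write $w_i=a_i+\sqrt{-1}\,b_i$. This map is proper and semi-algebraic, and it is a diffeomorphism over $(\CC^*)^n$. With $\sigma_i=a_i\,db_i-b_i\,da_i$ we have
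$$\frac{dz_i}{z_i}=\frac{dr_i}{r_i}+\sqrt{-1}\,\sigma_i\,,\qquad
\frac{dz_i}{z_i}\wedge d\bar z_i=-2\sqrt{-1}\,\bar w_i\,dr_i\wedge\sigma_i\,.$$
So the pull-back of a logarithmic $(n,k)$-form is a linear combination, with coefficients bounded on compact sets, of the forms
$$\varphi=\bigwedge_{i\in P}\frac{dr_i}{r_i}\wedge\bigwedge_{i\in Q}ds_i\wedge\bigwedge_{i\in R}(dr_i\wedge ds_i)\,.\eqno{(4.3.a)}$$
Here $(P,Q,R)$ is a partition of $\{1,\dots,n\}$ with $|R|=k$, and each $s_i$ is either $a_i$ or $b_i$.

Given such data, let $q$ be the projection to $\RR^{n+k}$ with coordinates $r_i$ ($i\in P\cup R$) and $s_i$ ($i\in Q\cup R$). Then $\varphi$ is the pull-back by $q$ of the logarithmic form on $\RR^{n+k}$ given by the same formula, which we also call $\varphi$.

\num{4.4}{Proposition.}{\it Let $A\subset\CC^n$ be compact and $m$-admissible, and let $q$ be as above with $|R|=m-n$. Put $B=q\pi^{-1}(A)$, a compact semi-algebraic subset of $\RR^m$.

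{\rm(1)} $B$ is allowable with respect to the $r_i$, $i\in P$.

{\rm(2)} Suppose that $1\in R$ and that
$$A\cap\{z_1=0\}\subset D\cup\bigcup_{i\ge2}\{z_i=0\}\,.\eqno{(*)}$$
Then $B$ is allowable with respect to the $r_i$, $i\in P\cup\{1\}$.}

\begin{proof}
Let $I$ be a non-empty subset of $P$, or of $P\cup\{1\}$ in case (2). We must show that $B\cap H_I=q\pi^{-1}(A\cap\BH_I)$ has dimension $<m-|I|$. For $J\supset I$, let $A_J$ be the set of points of $A\setminus D$ whose vanishing coordinates are exactly those indexed by $J$. Then $A\cap\BH_I$ is covered by the sets $A_J$ and the sets $\BH_I\cap\{z_l=1\}$, $l\notin I$.

Over $\BH_I\cap\{z_l=1\}$ both $r_l$ and $s_l$ are constant, and at least one of them is a coordinate of $q$. So the contribution of this set lies in a hyperplane of $H_I$.

Over $A_J$ we have $\pi^{-1}(A_J)\cong A_J\times(S^1)^J$, and $q$ does not depend on $w_i$ for $i\in P$. Hence
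$$\dim q\pi^{-1}(A_J)\le m-2|J|+|J\setminus P|=m-|J|-|J\cap P|\,.$$
If $I\subset P$, then $|J|\ge1$ and $|J\cap P|\ge|I|$. Otherwise $1\in I$; then $|J\cap P|\ge|I|-1$, and by $(*)$ either $A_J$ is empty or $|J|\ge2$. In all cases the dimension is less than $m-|I|$.
\end{proof}

\num{4.5}{Theorem.}{\it If $A$ is a compact $m$-admissible semi-algebraic subset of $\CC^n$ or of $(\PP^1)^n$, and $\omega$ is a logarithmic $(n,m-n)$-form, then $\int_A|\omega|<+\infty$.}

\begin{proof}
The closed unit polydiscs of the $2^n$ charts cover $(\PP^1)^n$, so we may assume $A\subset\CC^n$. Put $X=\pi^{-1}(A^\circ)$, which has dimension $\le m$. By (4.3) it suffices to integrate each form (4.3.a) over $X$. By (4.2) with $L=\RR^m$,
$$\int_X|\varphi|\le C\int_{q\pi^{-1}(A)}|\varphi|\,.$$
The right side is finite by (4.4)(1) and Theorem (3.4).
\end{proof}

\num{4.6}{Theorem.}{\it Let $A\subset\CC^n$ be a compact semi-algebraic set and $\omega$ a logarithmic $(n,m-n-1)$-form. Assume one of the following.

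{\rm(1)} $n\ge2$, $A$ is $m$-admissible, and $A_t=A\cap\{|z_1|=t\ge|z_2|\}$.

{\rm(2)} $\dim A\le m$, $A\cap\{z_1\cdots z_n=0\}\subset D$, and $A_t=A\cap\{|z_1|=t\}$.

\noindent Then there are $C,\alpha>0$ such that, for small $t>0$, we have $\dim A_t\le m-1$ and
$$\int_{A_t}|\omega|\le C\,t^\alpha\,.$$
This remains true in $(\PP^1)^n$, with the hypotheses on $A$ imposed in every chart, and with $z_1$ or $z_2$ possibly replaced by its inverse in the definition of $A_t$.}

\begin{proof}
The case of $(\PP^1)^n$ reduces to that of $\CC^n$ by the polydiscs used in (4.5). In case (1), replace $A$ by $A\cap\{|z_1|\ge|z_2|\}$. In both cases $A$ is now $m$-admissible and satisfies $(*)$, and $A_t=A\cap\{|z_1|=t\}$. Triviality of the map $|z_1|$ on $A$ shows that $\dim A_t\le m-1$ for all but finitely many $t$.

Put $X=\pi^{-1}(A^\circ)$. It suffices to estimate the integral over $X\cap\{r_1=t\}$ of a form $\varphi$ as in (4.3.a), with $|R|=m-n-1$. If $1\in P\cup R$, then $\varphi$ contains $dr_1$ and vanishes on this set. If $1\in Q$, let $q$ be the projection to $\RR^m$ attached to the partition $(P,\,Q\setminus\{1\},\,R\cup\{1\})$. Then $\varphi$ is the pull-back of a logarithmic $(m-1)$-form on $\RR^m$, and (4.2) with $L=\{r_1=t\}$ gives
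$$\int_{X\cap\{r_1=t\}}|\varphi|\le C\int_{q\pi^{-1}(A)\cap\{r_1=t\}}|\varphi|\,,$$
with $C$ independent of $t$. By (4.4)(2), Theorem (3.5) applies to the right side with $u=r_1$.
\end{proof}
\bigskip

{\bf References}
\smallskip

[Bl] Bloch, S.: The moving lemma for higher Chow groups, J. Algebraic Geom. 3 (1994), 537--568.

[BCR] Bochnak, J., Coste, M., and Roy, M.-F.: Real algebraic geometry, Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

[Fe] Federer, H.: Geometric measure theory, Grundlehren Math. Wiss. 153, Springer, 1969.

[HKT1] Hanamura, M., Kimura, K., and Terasoma, T.: Integrals of logarithmic forms on semi-algebraic sets and a generalized Cauchy formula, Part I: convergence theorems, arXiv:1509.06950.

[HKT2] Hanamura, M., Kimura, K., and Terasoma, T.: Integrals of logarithmic forms on semi-algebraic sets and a generalized Cauchy formula, Part II: generalized Cauchy formula, Hokkaido Math. J. 54 (2025), 185--253.

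[Hep] Hepp, K.: Proof of the Bogoliubov--Parasiuk theorem on renormalization, Comm. Math. Phys. 2 (1966), 301--326.

[Ki] Kimura, K.: Semi-algebraic chains on projective varieties and the Abel--Jacobi map for higher Chow cycles, arXiv:1907.01699.

[Mi] Mikami, R.: Differential forms and cohomology in tropical and complex geometry, arXiv:2106.11479.

[PS] Phong, D. H., and Sturm, J.: Algebraic estimates, stability of local zeta functions, and uniform estimates for distribution functions, Ann. of Math. 152 (2000), 277--329.

\end{document}
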